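# A short proof of the Harnack inequality on Sierpinski carpets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the uniform Harnack inequality of Barlow and Bass for pre-Sierpinski carpets and their graphs, in every dimension. The carpet is folded onto a simplex, and the inequality follows from one application of the minimum principle to sums of reflected copies of a function. The only property of harmonic functions used is the mean value property on small balls.

## 1. Introduction

### The theorem

Fix $d\ge2$, $k\ge3$ and $P\subset\{0,\dots,k-1\}^d$. Put
$$Q_m=[0,k^m]^d\quad(m\le0),\qquad Q_{m+1}=\bigcup_{p\in P}(k^mp+Q_m)\quad(m\ge0),\qquad F=\bigcup_mQ_m .$$
An *$m$-cell* is a set $v+Q_m\subset F$ with $v\in k^m\mathbb Z^d$. Its *cube* is $v+[0,k^m]^d$. Two $m$-cells are *adjacent* if their cubes share a facet, and connectedness of a family of cells refers to adjacency. We assume the usual symmetry, connectedness and non-diagonality conditions, in the following form.

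* **(S)** $P$ contains $0$ and is invariant under the symmetries of the cube.
* **(C)** The $m$-cells in a given $(m+1)$-cell form a connected family. So do the $m$-cells whose cubes contain a given point.

The pre-carpets of [BB93] arise when $P$ omits a central block of $a^d$ points, with $1\le a<k$ and $a+k$ even. For these, (S) and the first half of (C) are clear. The holes have disjoint closures, which avoid the boundary of the orthant. So the cells around a point form either a face of a discrete cube $\{0,1\}^j$ or the complement of a face, and both are connected.

Write $B(x,r)=\{y\in F:|y-x|\le r\}$. A function $h$ is *harmonic* on a relatively open set $U\subset F$ if it solves $\Delta h=0$ with Neumann boundary condition in the usual weak sense. That is, $h$ is continuous and locally $H^1$, and $\int_F\nabla h\cdot\nabla\varphi=0$ for every Lipschitz $\varphi$ with compact support in $U$. Harmonic on a closed ball means harmonic on a neighbourhood of it.

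**Theorem A.** *Assume (S) and (C). There are constants $A,C$, depending only on $d$ and $k$, with these properties.*

1. *If $o\in F$, $r>0$, and $h\ge0$ is harmonic on $B(o,Ar)$, then $h\le Ch(o)$ on $B(o,r)$.*
2. *Let $D_n=(-1,k^n)^d$. If $h\ge0$ is harmonic on $D_n\cap F$, then $h(x)\le Ch(y)$ for all $x,y\in D_{n-1}\cap F$.*

*Both statements also hold on the graphical carpet, whose vertices are the centres of the $0$-cells, joined when at distance $1$.*

Part 2 is Theorem 2 of [BB93], the main theorem of that paper, from which its other results are deduced.

### Previous proofs

The planar case is in [BB89] and uses the crossing of paths. Kusuoka and Zhou [KZ] treated carpets of spectral dimension below $2$. See [GY] for an analytic treatment of the standard planar carpet.

The proof for all dimensions was announced in [BB93] and given in [BB99]; see also [BBKT]. It estimates the probabilities of certain moves of reflecting Brownian motion between pieces of faces. It then deduces a hitting estimate and constructs a coupling of two reflecting Brownian motions.

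Recently Murugan [M] proved $p$-Poincaré inequalities on generalized carpets and obtained an analytic proof of the Barlow–Bass heat kernel theorem, which contains a Harnack inequality. (I rely here on the summary of results in [M], and have not seen its proofs.) The general route from a Poincaré inequality to a Harnack inequality is itself substantial. It needs capacity bounds, a cutoff Sobolev inequality, now supplied by Eriksson-Bique [E], and the iteration arguments of [GHL].

### What is new

Sections 2–4 prove Theorem A without quoting any result. They use no stochastic process, coupling, resistance estimate or functional inequality. Two ideas make this possible.

* **Fold onto a simplex instead of a cube.** If one wall of the simplex is left out, the reflections in the other walls generate a finite group. This is false for a cube. It takes the place of the estimates for moves between faces.
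* **Minimize a penalized sum of reflected copies.** This gives Lemma 2, which replaces both the coupling and the hitting estimate.

Section 5 treats the graph. Section 6 is a complement, not needed for Theorem A. It derives the heat kernel bounds of [BB93, Theorem 1] using general Dirichlet form theory.

Several ideas are borrowed. Matching points one scale at a time is due to Barlow and Bass. The simplex is the classical alcove of an affine Weyl group. The weighted maximum in §4.2 is a standard device of Krylov–Safonov theory [KS]. The penalty in Lemma 2 was suggested by lower bounds for the entries of products of averaging matrices; see [L] and [Ch, Theorem 2.5].

## 2. Tiles

Fix $m\in\mathbb Z$. Let $\Gamma_m$ be the group of isometries of $\mathbb R^d$ that preserve $k^m\mathbb Z^d$. Its elements have the form
$$(\gamma x)_j=\pm x_{\sigma(j)}+k^mn_j,$$
with $\sigma$ a permutation and $n_j\in\mathbb Z$. At most $N=2^dd!$ of them fix any given point. Write $x\sim_my$ if $y\in\Gamma_mx$.

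Consider the simplex
$$\Delta=\{z:\ 0\le z_1\le\dots\le z_d\le k^m/2\},$$
and set $z_0=0$, $z_{d+1}=k^m/2$. For $0\le i\le d$, let $H_i$ be the *wall* $\{z_i=z_{i+1}\}$ and $s_i\in\Gamma_m$ the reflection in it. The vertex opposite $H_i$ is $p_i=(0,\dots,0,k^m/2,\dots,k^m/2)$, with $i$ zeros.

Let $\pi(x)$ be the increasing rearrangement of the numbers $\operatorname{dist}(x_j,k^m\mathbb Z)$. The map $\pi$ is continuous, and $\pi(x)$ is the unique point of $\Delta$ in the orbit of $x$.

Put $K=\Delta\cap Q_m$, which equals $\pi(Q_m)$ by (S). An *$m$-chart* is an element $g\in\Gamma_m$ such that $gQ_m$ is an $m$-cell. Its *tile* is $gK$. The tiles cover $F$ and overlap in null sets. A *gallery* is a sequence of charts in which each step has the form $g\to gs_i$.

**Lemma 1.**

(a) *$K$ is compact and connected, and it meets every wall.*

(b) *If $z\in\Delta\setminus H_i$ and $g,g'\in\Gamma_m$ satisfy $gz=g'z$, then $gp_i=g'p_i$.*

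(c) *Two charts whose tiles are within distance $\lambda k^m$ are joined by a gallery of at most $\ell$ steps, where $\ell=\ell(\lambda,d,k)$.*

*Proof.* (a) The set $Q_m$ is compact and connected, hence so is $\pi(Q_m)$. The origin lies on $H_0,\dots,H_{d-1}$. Since $Q_m$ contains opposite corners of its cube, it has a point with a coordinate equal to $k^m/2$. The map $\pi$ sends this point into $H_d$.

(b) Rescale so that $k^m=1$. As $\gamma=g^{-1}g'$ fixes $z$, we have $z_j=\pm z_{\sigma(j)}+n_j$, which forces $z_{\sigma(j)}=z_j$. Since $z_i<z_{i+1}$, the permutation $\sigma$ preserves $\{1,\dots,i\}$, so $(p_i)_{\sigma(j)}=(p_i)_j$. The map $t\mapsto\pm t+n_j$ fixes $z_j$. Either it is the identity, or $z_j\in\{0,\frac12\}$, in which case $z_j=(p_i)_j$. Thus $\gamma p_i=p_i$.

(c) Take $j\ge0$ with $k^j>\lambda$. The two tiles lie in $(m+j)$-cells whose cubes have a common point. The $(m+j)$-cells around that point form a connected family. Subdivision preserves connectedness, by (C) and because adjacent cells have adjacent corner subcells. So the two tiles lie in a connected family of at most $2^dk^{jd}$ cells of level $m$.

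The $N$ charts of one cell are joined by galleries, since $s_1,\dots,s_d$ generate the symmetries of the cube. If a chart $g$ maps the facet $\{z_1=0\}$ to a facet shared with an adjacent cell, then $gs_0$ is a chart of that cell. Hence $\ell=2^dk^{jd}N$ will do. ∎

**The mean value property.** Let $h$ be harmonic near $x\in F$. Near $x$ the set $F$ is a union of orthants, so $B(x,\varepsilon)=x+\varepsilon\Sigma$ for a fixed set $\Sigma$ and all small $\varepsilon$. The test function $(\varepsilon^2-|y-x|^2)_+$ gives
$$\frac{d}{d\varepsilon}\int_\Sigma h(x+\varepsilon w)\,dw=\varepsilon^{-d-1}\int_{B(x,\varepsilon)}(y-x)\cdot\nabla h(y)\,dy=0 .$$
So the mean of $h$ over $B(x,\varepsilon)$ is $h(x)$.

Let $z=\pi(x)$, and let $\mathcal C(x)$ be the set of charts $g$ with $gz=x$. These are exactly the charts whose tiles contain $x$. Cutting the ball into tiles, we obtain for small $\varepsilon$
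$$\int_{K\cap B(z,\varepsilon)}\ \sum_{g\in\mathcal C(x)}\big(h(gw)-h(gz)\big)\,dw=0. \tag{1}$$
The same decomposition shows that every ball centred in $K$ meets $K$ in positive measure.

## 3. The comparison lemma

**Lemma 2.** *For every $\lambda$ there are $c\in(0,1)$ and $L$, depending only on $\lambda,d,k$, such that the following holds for all $m$. Let $x\sim_my$ be points of $F$, and let $f,g$ be $m$-charts with $x\in fK$ and $gK\subset B(y,\lambda k^m)$. Let $u,v$ be harmonic on a ball $U\supset B(x,Lk^m)\cup B(y,Lk^m)$, and suppose that*
$$u(x')+v(y')\ge0\qquad\text{whenever }x',y'\in U\text{ and }x'\sim_my'.$$
*Then $fK\cup gK\subset U$, and*
$$u(x)+v(y)\ \ge\ c\,\min_K\,(u\circ f+v\circ g).$$

*Proof.* Write $x=fw$ and $y=g_0w$, with $w\in K$ and $g_0$ a chart. Join $g_0$ to $g$ by a gallery of at most $\ell$ steps. Take $L=(\ell+2)\sqrt d$, so that every tile used below lies in $U$. It suffices to show, for each step $e\to es_i$ of the gallery, that
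$$\min_K(u\circ f+v\circ e)\ \ge\ 2^{-N^2}\min_K(u\circ f+v\circ es_i). \tag{2}$$

Let $\mathcal R$ be the set of pairs of charts $(f',g')$ with $f'p_i=fp_i$ and $g'p_i=ep_i$. Then $|\mathcal R|\le N^2$. For $S\subset\mathcal R$, define a continuous function on $K$ by
$$\Phi_S=\sum_{(f',g')\in S}(u\circ f'+v\circ g').$$
Each summand is nonnegative by hypothesis. Let
$$\mu=\min\big\{2^{-|S|}\Phi_S(z):\ z\in K,\ \ (f,e)\in S\subset\mathcal R\big\}.$$
Fix a set $S$ of largest size for which this minimum is attained. Let $Z\subset K$ be the nonempty closed set on which $2^{-|S|}\Phi_S=\mu$.

*We claim that $Z$ meets $H_i$.* Suppose not. Let $z\in Z$ and $(f',g')\in S$. Every pair in the class $\mathcal C(f'z)\times\mathcal C(g'z)$ belongs to $\mathcal R$, by Lemma 1(b). Its summand has the same value at $z$ as that of $(f',g')$. If such a pair were missing from $S$, adding it would at most double $\Phi_S(z)$ and would halve the weight. That would produce a larger minimizing set.

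Hence $S$ is a disjoint union of classes $\mathcal C(x')\times\mathcal C(y')$ with $\pi(x')=\pi(y')=z$. Applying (1) to $u$ and $v$ in each class gives
$$\int_{K\cap B(z,\varepsilon)}\big(\Phi_S-\Phi_S(z)\big)=0$$
for small $\varepsilon$. The integrand is continuous and nonnegative, so it vanishes near $z$. Thus $Z$ is open and closed in $K$. By Lemma 1(a), $Z=K$ and $Z$ meets $H_i$, a contradiction.

Now take $z\in Z\cap H_i$. Comparing with the singleton $\{(f,e)\}$ and using $ez=es_iz$, we get
$$\min_K(u\circ f+v\circ e)\ \ge\ \mu\ =\ 2^{-|S|}\Phi_S(z)\ \ge\ 2^{-N^2}\big(u(fz)+v(es_iz)\big).$$
This proves (2). ∎

## 4. Proof of Theorem A on the pre-carpet

In this section $c$ and $L$ are the constants of Lemma 2 for $\lambda=k\sqrt d$.

### 4.1. Decay of oscillation

We show that there are $\theta<1$ and $A_1>1$ such that
$$\operatorname*{osc}_{B(o,r)}h\le\theta\operatorname*{osc}_{B(o,A_1r)}h\qquad\text{for all $h$ harmonic on }B(o,A_1r). \tag{3}$$
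At the cost of a factor $k$ in $A_1$, we may assume that $r=k^n$. Let $A_0=2+L\sum_{j\ge1}jk^{-j}$. Let $c',L'$ be the constants of Lemma 2 for $\lambda=2A_0+\sqrt d$, and put $A_1=A_0+L'$.

Normalize so that $0\le h\le1$ on $B(o,A_1k^n)$. For $s\le A_1k^n$ define
$$b_m(s)=\min\{1-h(x)+h(y):\ x,y\in B(o,s),\ x\sim_my\}.$$
This is nonnegative and nonincreasing in $s$. Lemma 2 at level $n$, with $u=1-h$, $v=h$ and $g=f$, gives
$$b_n(A_0k^n)\ge c'. \tag{4}$$

Next let $m<n$ and $s'=s+Lk^m\le A_0k^n$. Let $x\sim_my$ lie in $B(o,s)$, and choose an $m$-chart $f$ with $x\in fK$. Translate the $(m+1)$-cell containing $fQ_m$ onto an $(m+1)$-cell containing $y$, and let $g$ be $f$ followed by this translation. Then $g$ is an $m$-chart, $gK\subset B(y,\sqrt d\,k^{m+1})$, and $fw\sim_{m+1}gw$ for all $w\in K$.

Apply Lemma 2 with $u=1-b_m(s')-h$, $v=h$ and $U=B(o,s')$. It gives
$$1-h(x)+h(y)-b_m(s')\ge c\,\big(b_{m+1}(s')-b_m(s')\big).$$
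Therefore $b_m(s)\ge(1-c)\,b_m(s')+c\,b_{m+1}(s')$. Iterating $j$ times,
$$b_m(s)\ge\big(1-(1-c)^j\big)\,b_{m+1}(s+jLk^m).$$

Start from $s=2k^n$ and use this at each successive level $m<n$, with $j=n-m$. The radii stay below $A_0k^n$. By (4),
$$b_m(2k^n)\ \ge\ c'\prod_{j\ge1}\big(1-(1-c)^j\big)=:1-\theta>0\qquad\text{for all }m\le n. \tag{5}$$

Finally, let $x,y\in B(o,k^n)$ be arbitrary. An $m$-cell containing $y$ contains a point $y_m\sim_mx$, and $y_m\to y$ as $m\to-\infty$. So (5) gives $h(x)-h(y)\le\theta$, which proves (3).

### 4.2. The Harnack inequality

Let $h\ge0$ be harmonic on $B(o,(1+\sqrt d+L)k^n)$. Let $Q$ be an $m$-cell meeting $B(o,k^n)$, with $m\le n$. Use Lemma 2 with $u=0$, $v=h$ and $x=y$. It shows that the minimum of $h$ is multiplied by at least $c$ at each step, as we pass from $Q$ through the cells containing it up to level $n$, and then to the point $o$. Writing $c=k^{-\beta}$, we have
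$$h(o)\ge c\,(k^{m-n})^\beta\min_Qh. \tag{6}$$

Put $\delta(y)=1-|y-o|/k^n$. Let $M$ be the maximum of $\delta^\beta h$ on $B(o,k^n)$, attained at $x$. We may assume that $M>0$. On $B(x,\delta(x)k^n/2)$ we have $\delta\ge\delta(x)/2$, and hence $0\le h\le2^\beta h(x)$.

Fix $j$ with $2^\beta\theta^j\le\frac12$. By (3), $h\ge h(x)/2$ on $B(x,A_1^{-j}\delta(x)k^n/2)$. This ball contains an $m$-cell $Q\ni x$ with $\eta\,\delta(x)\le k^{m-n}\le1$, where $\eta=A_1^{-j}/(2k\sqrt d)$. By (6),
$$h(o)\ge\tfrac12c\,\eta^\beta\delta(x)^\beta h(x)=\tfrac12c\,\eta^\beta M.$$
Since $h\le2^\beta M$ on $B(o,k^n/2)$, part 1 follows on choosing $n$ with $k^{n-1}<2r\le k^n$.

For part 2, note that $D_{n-1}\cap F\subset Q_{n-1}$, and that $B(y,k^{n-1})\subset D_n$ for every $y\in Q_{n-1}$. Fix $j$ with $k^j\ge2A\sqrt d$. The cells of level $n-1-j$ in $Q_{n-1}$ form a connected family. So any two points of $Q_{n-1}$ are linked within $Q_{n-1}$ by at most $k^{jd}$ steps of length at most $k^{n-1}/A$. Apply part 1 at each step. ∎

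## 5. The graphical carpet

Replace each $0$-cell by the cross joining its centre to the centres of its facets. Extend a function on the vertices linearly along edges, and as a constant along half-edges that lead to no vertex. If the function is harmonic on the graph, its extension has the mean value property on small balls with respect to length. The proof above applies to this set at levels $m\ge0$, with four adjustments.

* In Lemma 1(a), use the points $(0,\frac12,\dots,\frac12)$ and $(\frac12,\dots,\frac12)$ instead of the origin. The wall $H_d$ is still met, because cells are connected and symmetric.
* In (1), let $dw$ be length divided by the order of the stabilizer of $w$ in $\Gamma_m$. This accounts for the overlap of the tiles.
* In §4.1, take $n\ge0$ and stop at $m=0$, where all vertices are $\sim_0$-equivalent. The values of $h$ on $B(o,k^n)$ lie between values at vertices of $B(o,2k^n)$. So (5) gives (3) for $r\ge1$.
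* In §4.2, maximize over vertices. If the level $m$ found there is negative, apply (6) to the $0$-cell of $x$ instead. On that cell $h\ge h(x)/2$, by linearity and positivity.

At bounded scales the theorem follows from $h(x)\le2d\,h(y)$ for neighbouring vertices. This completes the proof of Theorem A. ∎

## 6. Complement: the heat kernel

Now let $F$ be one of the pre-carpets of [BB93], and put $d_f=\log_k(k^d-a^d)>1$. Let $q(t,x,y)$ be the transition density of reflecting Brownian motion on $F$. From here on, $c$ and $C$ denote positive constants that may change at each occurrence.

**Theorem B.** *There is $d_w\in(2,2d_f)$, so that $d_s=2d_f/d_w\in(1,d_f)$, such that for $t>1$ and $R=|x-y|$,*
$$c\,t^{-d_s/2}e^{-C(R^{d_w}/t)^{1/(d_w-1)}}\le q(t,x,y)\le C\,t^{-d_s/2}e^{-c(R^{d_w}/t)^{1/(d_w-1)}}\qquad(R\le t),$$
$$e^{-CR^2/t}\le q(t,x,y)\le Ce^{-cR^2/t}\qquad(R>t).$$

This is Theorem 1 of [BB93], except that the last bound is printed there without the factor $C$. That factor can be absorbed once $R^2/t$ exceeds a constant, and we claim no more.

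The set $F$ is the closure of a Lipschitz domain. So $\mathcal E(f)=\int_F|\nabla f|^2$ is a regular, strongly local Dirichlet form, and its weakly harmonic functions are continuous. Counting cells gives $|B(x,r)|\asymp V(r):=\min(r^d,r^{d_f})$. Any $x,y\in F$ are joined by a path of length at most $C|x-y|$, obtained by following edges of cells of successive levels.

Let $\operatorname{Cap}(x,r)$ be the infimum of $\mathcal E(f)$ over functions equal to $1$ on $B(x,r)$ and to $0$ off $B(x,2r)$. Lipschitz functions suffice, by density and truncation. We quote one general theorem.

**Theorem** ([GH, Theorem 3.14]; [GHL, Theorem 1.2] for (9)). *Consider a regular, strongly local Dirichlet form on an unbounded metric measure space with precompact balls. Suppose that balls of radius $r$ have measure $\asymp V(r)$, with $V$ doubling and reverse doubling. Let $\Psi$ be a continuous increasing bijection of $(0,\infty)$ with $c\lambda^2\le\Psi(\lambda r)/\Psi(r)\le C\lambda^C$ for $\lambda\ge1$. Assume the elliptic Harnack inequality and $\operatorname{Cap}(x,r)\asymp V(r)/\Psi(r)$. Then there is a continuous heat kernel, and*
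$$q(t,x,y)\le\frac C{V(\Psi^{-1}(t))}\exp\Big(-\frac12\sup_{s>0}\Big[\frac{cR}s-\frac t{\Psi(s)}\Big]\Big), \tag{7}$$
$$q(t,x,y)\ge\frac c{V(\Psi^{-1}(t))}\qquad\text{if }R\le c\Psi^{-1}(t), \tag{8}$$
$$\min_{b\in\mathbb R}\int_{B(x,r)}|f-b|^2\le C\Psi(r)\int_{B(x,Cr)}|\nabla f|^2. \tag{9}$$

*Proof of Theorem B.* **Step 1: capacities.** At level $m$ define
$$\kappa_m=\inf\Big\{\sum_{i=0}^d\int_K|\nabla w_i|^2:\ w_i\text{ Lipschitz on }K,\ \ \sum_iw_i=1,\ \ w_i=0\text{ on }K\cap H_i\Big\}.$$
Barycentric coordinates show that $\kappa_m<\infty$. Also $\kappa_m>0$, because $K$ contains the convex body $\Delta\cap\{z_{d-1}\le1\}$, which has a facet on every wall. For $m\le0$, scaling gives $\kappa_m=k^{m(d-2)}\kappa_0$. We use two constructions.

(I) Suppose that $f=1$ on one $m$-tile and $f=0$ on another within distance $\lambda k^m$. Join their charts by a gallery $(g_j)$ as in Lemma 1(c). Let $w_i$ be the sum of $f\circ g_{j-1}-f\circ g_j$ over the steps that use $s_i$. These functions are admissible. So $\kappa_m$ is at most $C_\lambda$ times the energy of $f$ on the tiles of the gallery.

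(II) Fix admissible $w_i$ of total energy at most $2\kappa_m$. Given numbers $\xi(p)$ at the vertices $p=gp_i$ of all charts $g$, set
$$f(gz)=\sum_i\xi(gp_i)\,w_i(z).$$
By Lemma 1(b), $f$ is well defined and continuous on $F$. It is Lipschitz on each tile. Its energy on $gK$ is at most $C\kappa_m\max_{i,j}|\xi(gp_i)-\xi(gp_j)|^2$.

Let $r\ge10\sqrt d\,k^m$. Construction (II), with $\xi(p)=\min\{1,(5-3|p-x|/r)_+\}$, gives
$$\operatorname{Cap}(x,r)\le C\kappa_m\,(k^m/r)^2\,V(r)/V(k^m). \tag{10}$$
If also $r\le\lambda k^m$, then (I) gives $\operatorname{Cap}(x,r)\ge c_\lambda\kappa_m$. Using one radius for two consecutive levels, we get $\kappa_{m+1}\asymp\kappa_m$. Hence $\operatorname{Cap}(x,r)\asymp\kappa_m$ whenever $r\asymp k^m$.

Put $T_m=V(k^m)/\kappa_m$. Then $T_{m+1}\le CT_m$, and (10) gives $T_{m+n}\ge ck^{2n}T_m$ for $n\ge0$. Set $\Psi(k^m)=\sum_{j\le m}T_j\asymp T_m$ and interpolate linearly. By Theorem A, the quoted theorem applies, so (7)–(9) hold.

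**Step 2: the exponent.** Let $m,m'\ge0$ and $k^n\ge4\sqrt d$. Take $f$ admissible for $\operatorname{Cap}(0,k^{m+n})$, with $\mathcal E(f)\le C\kappa_{m+n}$. Dilation by $k^{m-m'}$ carries the cubes of the $m'$-cells onto those of the $m$-cells. For a vertex $p$ of level $m'$, let $\xi(p)$ be the mean of $f$ over the points of $F$ within distance $\sqrt d\,k^m$ of $k^{m-m'}p$.

If $p,p'$ belong to one simplex, (9) bounds $|\xi(p)-\xi(p')|^2$ by $C/\kappa_m$ times the energy of $f$ within distance $Ck^m$ of $k^{m-m'}p$. These regions have bounded overlap. So (II) at level $m'$ yields a function $f'$ with
$$\mathcal E(f')\le C\kappa_{m'}\kappa_{m+n}/\kappa_m.$$
This function is $1$ on $B(0,k^{m'+n}/2)$ and $0$ off $B(0,3k^{m'+n})$. By (I), $\mathcal E(f')\ge c\kappa_{m'+n}$. Thus
$$\kappa_{m'+n}/\kappa_{m'}\le C\,\kappa_{m+n}/\kappa_m .$$
For bounded $n$ this holds by Step 1.

Taking $m=0$ or $m'=0$ shows that $\kappa_{m+n}\asymp\kappa_m\kappa_n$ for $m,n\ge0$. By Fekete's lemma, $\kappa_n\asymp\rho^n$ for some $\rho>0$. Define $d_w$ by $\rho=k^{d_f-d_w}$.

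**Step 3: its range.** Since $F$ contains $[0,\infty)\times[0,1]^{d-1}$, we have $\operatorname{Cap}(0,k^n)\ge ck^{-n}$. Hence $d_w\le d_f+1<2d_f$.

Let $\nu_j$ count the points of $P$ with first coordinate $j$. Let $\alpha(s)$ be the area of the section $\{x_1=s\}$ of $Q_n$. Then $\int_0^{k^n}ds/\alpha(s)=(\sum_j1/\nu_j)^n$. Take a function of $x_1$ that falls from $1$ to $0$ across $[k^n,2k^n]$, with slope proportional to $1/\alpha(x_1-k^n)$. Its energy on each $n$-cell is at most $(\sum_j1/\nu_j)^{-n}$. By (I) and the Cauchy–Schwarz inequality,
$$\rho\le\Big(\sum_j1/\nu_j\Big)^{-1}<k^{-2}\sum_j\nu_j=k^{d_f-2}.$$
The second inequality is strict because the $\nu_j$ are not all equal. So $d_w>2$.

**Step 4: the bounds.** We may now take $\Psi(r)=\max(r^2,r^{d_w})$. Then $V(\Psi^{-1}(t))=t^{d_s/2}$ for $t>1$. The upper bounds follow from (7), with $s=C(t/R)^{1/(d_w-1)}$ if $0<R\le t$, and $s=Ct/R$ if $R>t$, for a large $C$.

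For the lower bounds, cut a path of length at most $CR$ from $x$ to $y$ into
$$J=\Big\lceil C_1\max\big\{1,\ R^2/t,\ (R^{d_w}/t)^{1/(d_w-1)}\big\}\Big\rceil$$
equal pieces. For any fixed $\varepsilon>0$ and large $C_1$, each piece has length at most $r=\varepsilon\Psi^{-1}(t/J)$. In the Chapman–Kolmogorov formula, integrate only over the balls of radius $r$ about the division points. If $\varepsilon$ is small, (8) applies to every factor and gives $q(t,x,y)\ge c^Jt^{-d_s/2}$.

The third entry in the maximum dominates the second when $R\le t$, and the second dominates when $R>t$. In the latter case $R^2/t>t>1$, so the factor $t^{-d_s/2}$ is absorbed in the exponential. ∎

The sub- and supermultiplicativity scheme of Step 2 and the one-dimensional comparisons of Step 3 follow the pattern of [BB90], [KZ] and [BB99].
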